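\documentclass[12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=2.5cm,top=3cm,right=2.5cm]{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\N}{\mathbb{N}}
\newcommand{\var}{\mathrm{var}}
\newcommand{\Hd}{\dim_{\mathrm{H}}}

\begin{document}

\title[Perturbations of countable Markov maps]{An elementary proof of the perturbation theorem for countable Markov maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $T_k$ be countable Markov maps whose inverse branches tend pointwise to those of a countable Markov map $T$, and let $\theta_k$ conjugate $T_k$ to $T$. Jordan, Munday and Sahlsten used thermodynamic formalism to prove that
\[
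\lim_{k\to\infty}\Hd\{x:\theta_k'(x)\neq 0\}=1,
\]
assuming a uniform bound on variations and a tail condition on $T$. We give a short proof that uses only bounded distortion, dominated convergence and the mass distribution principle. It also shows that the tail condition can be removed.
\end{abstract}

\maketitle

\section{Introduction and statement of results}\label{sec:intro}

\subsection{Countable Markov maps and their conjugacies}

The Gauss map, the L\"uroth maps and the jump transformations of the Manneville--Pomeau maps are all \emph{countable Markov maps}: they cut the unit interval into infinitely many pieces and expand each piece over the whole interval. Two such maps with the same orientation are conjugate by an increasing homeomorphism $\theta$ of $[0,1]$. Typically $\theta$ is \emph{singular}, meaning that the set
\[
\{x:\theta'(x)\neq0\}
\]
is Lebesgue null. Here and below, as in \cite{JMS}, this set consists of all points at which $\theta$ fails to have derivative zero, including those where the derivative is infinite or does not exist.

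The Hausdorff dimension of this set was studied by Kesseb\"ohmer and Stratmann \cite{KS} for Minkowski's question-mark function. Jordan, Kesseb\"ohmer, Pollicott and Stratmann \cite{JKPS} determined it for conjugacies between expanding maps with finitely many increasing branches. Both works rest on thermodynamic formalism.

\subsection{Stability under pointwise perturbations}

Jordan, Munday and Sahlsten \cite{JMS} proved that this dimension tends to $1$ when the inverse branches of one map approach those of the other pointwise. The difficulty is that pointwise convergence controls only finitely many branches at a time. Indeed, they showed that the H\"older exponent of the conjugacy may tend to $0$ along such a sequence. Our purpose is to give an elementary proof of their theorem, in the following form. The definitions are recalled in Section \ref{sec:prelim}.

\begin{theorem}\label{mainthm}
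Let $T$ and $T_k$, $k\in\N$, be countable Markov maps of the same orientation, with inverse branches $f_i$ and $f_{i,k}$, and let $\theta_k$ be the conjugacy with $T\circ\theta_k=\theta_k\circ T_k$. Suppose that
\begin{equation}\label{eq:var}
\sum_{n=1}^\infty\var_n(-\log|T'|)<\infty
\quad\text{and}\quad
\sup_{k\in\N}\sum_{n=1}^\infty\var_n(-\log|T_k'|)<\infty,
\end{equation}
and that $f_{i,k}\to f_i$ pointwise as $k\to\infty$ for each $i\in\N$. Then
\[
\lim_{k\to\infty}\Hd\{x:\theta_k'(x)\neq0\}=1.
\]
\end{theorem}

This is \cite[Theorem 1.1]{JMS} without its tail hypothesis, which asks that $\sum_i|f_i[0,1]|^t<\infty$ for some $t<1$. For example, $T$ may now be the piecewise linear map with partition points $1/(1+\log i)$, $i\in\N$.

The proof in \cite{JMS} begins by transporting mass out of the tail of the absolutely continuous invariant measure of $T$. It then analyses a pressure function on the countable shift, approximates it on finite alphabets to find a Gibbs measure with equal Lyapunov exponents for $T$ and $T_k$, and applies the law of the iterated logarithm. We need no entropy, pressure or ergodic theory. We write down a family of construction intervals that are stretched by $\theta_k$, and a single estimate shows that the Cantor set they generate is large. The idea is that an interval stretched by a factor $\rho$ can be subdivided about $\log\rho$ times before the stretching is used up, and that these subdivisions multiply the sum of the $s$-th powers of the lengths by about $\rho$ or more. This makes up for the interval being $\rho$ times shorter than its image, however large $\rho$ is, so the tails never have to be examined.

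The other ingredients are known. As in \cite{JMS}, we pass to a high iterate to absorb distortion and keep finitely many branches. Approximation by finite subsystems goes back to Mauldin and Urba\'nski \cite{MU}; see \cite{RU} for continuity questions. Testing $\theta'$ on construction intervals is standard, see \cite[Section 2.1]{JKPS}. Limit sets of finite families of words have been used to find infinite derivatives of other functions, for instance in \cite{FGL}, and our bound for their dimension is the classical one of Moran \cite{Moran}.

The points produced in \cite{JMS} are points where the derivative does not exist. Such points need not be present in general, as $T_k=T$ shows. For singular conjugacies our construction recovers them, and also gives points of infinite derivative. Write $\mathcal D_\infty(\theta)$ for the set where $\theta'=\infty$, and $\mathcal D_\sim(\theta)$ for the set where $\theta$ has no derivative, finite or infinite.

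\begin{proposition}\label{prop:refine}
In the setting of Theorem \ref{mainthm}, suppose that every $\theta_k$ is singular. Then
\[
\lim_{k\to\infty}\Hd\mathcal D_\infty(\theta_k)=\lim_{k\to\infty}\Hd\mathcal D_\sim(\theta_k)=1.
\]
\end{proposition}

\subsection{Organisation of the paper}

Section \ref{sec:prelim} fixes notation and proves the standard facts that we use. Theorem \ref{mainthm} is proved in Section \ref{sec:main}. Section \ref{sec:refine}, which is not needed for the theorem, contains the proof of Proposition \ref{prop:refine}.

\section{Preliminaries and notations}\label{sec:prelim}

\subsection{Interval maps and words}

Let $1=t_1>t_2>\cdots$ tend to $0$. Let $f_i:[0,1]\to[t_{i+1},t_i]$, $i\in\N$, be homeomorphisms that are differentiable on $(0,1)$ and either all increasing or all decreasing; this choice is the \emph{orientation}. For a word $w=i_1\cdots i_n\in\N^n$ put
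\[
f_w:=f_{i_1}\circ\cdots\circ f_{i_n},\qquad I_w:=f_w[0,1],\qquad a_w:=|I_w|.
\]
The map $T$ with inverse branches $f_i$ is a \emph{countable Markov map} if there are $p\in\N$ and $\xi<1$ such that $|f_w'|\le\xi$ for all $w\in\N^p$. The \emph{construction intervals} $I_w$, $w\in\N^n$, have disjoint interiors and cover all but countably many points of $[0,1]$. Thus
\begin{equation}\label{eq:partition}
\sum_{w\in\N^n}a_w=1\quad\text{for all }n,\qquad\text{and}\qquad\lim_{n\to\infty}\sup_{w\in\N^n}a_w=0.
\end{equation}
Let $X$ be $(0,1)$ with the countably many endpoints of construction intervals removed. The \emph{variations} of a function $\varphi:X\to\mathbb R$ are
\[
\var_n(\varphi):=\sup\{|\varphi(x)-\varphi(y)|:x,y\in I_w\cap X,\ w\in\N^n\}.
\]

From now on we assume the hypotheses of Theorem \ref{mainthm}. For the map $T_k$ we suppress the index $k$ and write
\[
g_w:=f_{i_1,k}\circ\cdots\circ f_{i_n,k},\qquad J_w:=g_w[0,1],\qquad b_w:=|J_w|.
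\]
For each fixed $k$, \eqref{eq:partition} also holds for the lengths $b_w$. The conjugacy $\theta_k$ is the increasing homeomorphism of $[0,1]$ that maps every $J_w$ onto $I_w$.

\subsection{Distortion and derivatives}

Fix $D\ge1$ such that $\log D$ bounds both quantities in \eqref{eq:var}. By the chain rule, $|f_w'(x)|\le D|f_w'(y)|$ for all words $w$ and all $x,y\in X$. By the mean value inequality, which allows a countable exceptional set, any two difference quotients of $f_w$ are then within a factor $D$ of each other. One of them has modulus $a_w$. The same applies to $g_w$, so for $x\ne y$ in $[0,1]$ we have
\begin{equation}\label{eq:distortion}
\frac{a_w}{D}\le\frac{|f_w(x)-f_w(y)|}{|x-y|}\le Da_w,
\qquad
\frac{b_w}{D}\le\frac{|g_w(x)-g_w(y)|}{|x-y|}\le Db_w.
\end{equation}
In particular, for $i\in\N$,
\[
|g_{iw}(x)-f_{iw}(x)|\le D|g_w(x)-f_w(x)|+|g_i(f_w(x))-f_i(f_w(x))|.
\]
Induction on the length of $w$ shows that $g_w\to f_w$ pointwise as $k\to\infty$. Hence
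\begin{equation}\label{eq:convergence}
\lim_{k\to\infty}b_w=a_w\quad\text{for every word }w.
\end{equation}

We normalise the length of $J_w$, and the factor by which $\theta_k$ stretches it, by setting
\[
\ell_w:=\frac{b_w}{D}\qquad\text{and}\qquad\rho_w:=\frac{a_w}{D^2b_w}.
\]
Since $I_{uv}=f_u(I_v)$ and $J_{uv}=g_u(J_v)$, the bounds \eqref{eq:distortion} give
\begin{equation}\label{eq:super}
\ell_{uv}\ge\ell_u\ell_v\qquad\text{and}\qquad\rho_{uv}\ge\rho_u\rho_v.
\end{equation}

If $x\in J_w$, then $a_w/b_w$ is a convex combination of the difference quotients of $\theta_k$ between $x$ and the endpoints of $J_w$ other than $x$. Therefore, whenever $\theta_k'(x)$ exists in $[0,\infty]$,
\begin{equation}\label{eq:derivative}
\rho_w\to D^{-2}\theta_k'(x)\quad\text{as the length of $w$ tends to infinity with }x\in J_w.
\end{equation}

\subsection{Dimension of limit sets}

Call a set $W$ of non-empty words \emph{non-overlapping} if the intervals $J_w$, $w\in W$, have disjoint interiors. A sequence of blocks $w_1,w_2,\ldots\in W$ \emph{codes} the single point of $\bigcap_nJ_{w_1\cdots w_n}$. Let $\Lambda(W)$ be the set of all points so coded. The next lemma is classical (see \cite{Moran} and \cite[Chapter 9]{Fal}), and we include its proof.

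\begin{lemma}\label{lem:moran}
If $s>0$ and $W$ is non-overlapping with $\sum_{w\in W}\ell_w^s>2$, then $\Hd\Lambda(W)\ge s$.
\end{lemma}

\begin{proof}
Pass to a finite subset whose sum still exceeds $2$, number its intervals from left to right, and keep either the odd or the even ones. In this way we may assume that $W$ is finite, that its intervals are at mutual distance at least some $d>0$, and that $Z:=\sum_{w\in W}\ell_w^s>1$. In particular $W$ has at least two elements. Choose blocks independently with probabilities $\ell_w^s/Z$, and let $\mu$ be the distribution of the point that they code. Distinct sequences code distinct points, so $\mu$ has no atoms.

Let $A$ be an interval with $\mu(A)>0$, and let $w_1,\dots,w_n$, $n\ge0$, be the longest initial string of blocks shared by all points of $A\cap\Lambda(W)$. Two of these points differ in the next block, so $|A|\ge d\,\ell_{w_1}\cdots\ell_{w_n}$ by \eqref{eq:distortion}. Hence
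\[
\mu(A)\le(\ell_{w_1}\cdots\ell_{w_n})^s\le d^{-s}|A|^s.
\]
Every countable cover of $\Lambda(W)$ by intervals $A_j$ therefore has $\sum_j|A_j|^s\ge d^s$.
\end{proof}

\section{Proof of the main theorem}\label{sec:main}

Fix $0<s<1$ and put $L:=2D^2$. The theorem will follow at once from Lemma \ref{lem:moran} and the next statement, in which the sums are allowed to be infinite.

\begin{lemma}\label{lem:key}
For all sufficiently large $k$ the following holds. If $\theta_k$ is singular, then there are non-overlapping sets $W_n$, $n\in\N$, such that
\[
\rho_w\ge1\quad\text{for all }w\in W_n,\qquad\text{and}\qquad\lim_{n\to\infty}\sum_{w\in W_n}\ell_w^s=\infty.
\]
\end{lemma}

We construct $W_n$ in three steps.
\begin{itemize}
\item[(1)] Pointwise convergence gives a finite set of words $V$ such that appending them gains a factor $L$ in the sum of the $\ell_w^s$ and loses at most a factor $L$ in $\rho_w$ (Lemma \ref{lem:V}).
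\item[(2)] Singularity gives many words $u$ with $\rho_u\ge1$ (Lemma \ref{lem:U}).
\item[(3)] To each such $u$ we append $\lfloor\log_L\rho_u\rfloor$ words from $V$, in all possible ways.
\end{itemize}

\begin{lemma}\label{lem:V}
There are $m\in\N$ and a finite set $V\subset\N^m$ such that, for all sufficiently large $k$,
\[
\sum_{v\in V}\ell_v^s\ge L\qquad\text{and}\qquad\rho_v\ge\frac1L\quad\text{for all }v\in V.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:partition}, $\sum_{v\in\N^m}a_v^s\ge(\sup_{v\in\N^m}a_v)^{s-1}\to\infty$ as $m\to\infty$. So we can choose $m$ and a finite $V\subset\N^m$ with $\sum_{v\in V}(a_v/D)^s>L$. As $k\to\infty$, \eqref{eq:convergence} gives $\ell_v\to a_v/D$ and $\rho_v\to D^{-2}=2/L$ for each $v\in V$.
\end{proof}

\begin{lemma}\label{lem:U}
If $\theta_k$ is singular, then for every $R>0$,
\[
\lim_{n\to\infty}\sum_{u\in\N^n,\ \rho_u\ge R}a_u=1.
\]
\end{lemma}

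\begin{proof}
For all but countably many $x$ there is a unique word $x|n\in\N^n$ with $x\in J_{x|n}$. By singularity and \eqref{eq:derivative}, $\rho_{x|n}\to0$ for Lebesgue almost every $x$. Since $a_u=D^2\rho_ub_u$, dominated convergence gives
\[
\sum_{u\in\N^n,\ \rho_u<R}a_u\le D^2\int_0^1\min\{\rho_{x|n},R\}\,dx\longrightarrow0.
\]
The claim now follows from \eqref{eq:partition}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:key}]
Fix $k$ large enough for Lemma \ref{lem:V}, and suppose that $\theta_k$ is singular. Let $U_n:=\{u\in\N^n:\rho_u\ge1\}$. For $u\in U_n$ let $j(u)\ge0$ be the integer with
\[
L^{j(u)}\le\rho_u<L^{j(u)+1},
\]
and define
\[
W_n:=\{uv_1\cdots v_{j(u)}:u\in U_n,\ v_1,\dots,v_{j(u)}\in V\}.
\]
All the words $u$ have length $n$ and all the $v_i$ have length $m$. Different choices therefore give words that disagree in some position, so $W_n$ is non-overlapping. By \eqref{eq:super} and Lemma \ref{lem:V}, each $w=uv_1\cdots v_{j(u)}\in W_n$ satisfies $\rho_w\ge\rho_uL^{-j(u)}\ge1$. Using the same two facts, and then the identity $\ell_u\rho_u=a_u/D^3$, we obtain
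\[
\sum_{w\in W_n}\ell_w^s
\ \ge\ \sum_{u\in U_n}\ell_u^s\,L^{j(u)}
\ \ge\ \frac1L\sum_{u\in U_n}\ell_u^s\,\rho_u
\ =\ \frac1{LD^3}\sum_{u\in U_n}\ell_u^{s-1}a_u.
\]
Let $n\to\infty$. Then $\sum_{u\in U_n}a_u\to1$ by Lemma \ref{lem:U}, while $\inf_{u\in\N^n}\ell_u^{s-1}\to\infty$ because $s<1$ and $\sup_{u\in\N^n}b_u\to0$. So the right-hand side tends to infinity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
Let $k$ be large enough for Lemma \ref{lem:key}. If $\theta_k$ is not singular, then $\{x:\theta_k'(x)\neq0\}$ is not Lebesgue null and so has dimension $1$. If $\theta_k$ is singular, choose $n$ with $\sum_{w\in W_n}\ell_w^s>2$. By \eqref{eq:super}, every finite concatenation $w$ of words from $W_n$ has $\rho_w\ge1$. By \eqref{eq:derivative}, $\theta_k$ cannot have derivative zero at any point of $\Lambda(W_n)$, and Lemma \ref{lem:moran} gives $\Hd\Lambda(W_n)\ge s$. In both cases
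\[
s\le\Hd\{x:\theta_k'(x)\neq0\}\le1.
\]
As $s<1$ was arbitrary, the theorem follows.
\end{proof}

\section{Infinite and non-existent derivatives}\label{sec:refine}

Here we prove Proposition \ref{prop:refine}. Fix $0<s<1$ and a $k$ large enough for Lemma \ref{lem:key}, with $\theta_k$ singular. We must show that $\mathcal D_\infty(\theta_k)$ and $\mathcal D_\sim(\theta_k)$ both have dimension at least $s$.

\subsection{Infinite derivative}

At most two of the intervals $I_u$, $u\in\N^n$, meet $\{0,1\}$, and their lengths tend to $0$ as $n\to\infty$. So Lemma \ref{lem:U} with $R=2$ gives a word $z$ such that $\rho_z\ge2$ and $c:=\operatorname{dist}(I_z,\{0,1\})>0$. By Lemma \ref{lem:key} and \eqref{eq:super}, for large $n$ the non-overlapping set $\{zw:w\in W_n\}$ has a finite subset $W^+$ with
\[
\sum_{w\in W^+}\ell_w^s>2\qquad\text{and}\qquad\rho_w\ge2\quad\text{for all }w\in W^+.
\]
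Put $a_*:=\min_{w\in W^+}a_w$. Let $x$ be coded by $w_1,w_2,\ldots\in W^+$, and write $w(q):=w_1\cdots w_q$. Since $\theta_k(x)\in f_{w(q)}(I_z)$, this point is at distance at least $c\,a_{w(q)}/D$ from both endpoints of $I_{w(q)}$, by \eqref{eq:distortion}. In particular $x$ is interior to every $J_{w(q)}$. For $y\ne x$ close to $x$, let $q\ge1$ be the largest index with $y\in J_{w(q)}$. Then $\theta_k(y)\notin I_{w(q+1)}$, and so
\[
\frac{\theta_k(y)-\theta_k(x)}{y-x}
\ge\frac{c\,a_{w(q+1)}}{D\,b_{w(q)}}
\ge c\,a_*\,\rho_{w(q)}
\ge c\,a_*\,2^q.
\]
As $y\to x$ we have $q\to\infty$, so $\theta_k'(x)=\infty$. Thus $\Lambda(W^+)\subset\mathcal D_\infty(\theta_k)$, and Lemma \ref{lem:moran} gives $\Hd\mathcal D_\infty(\theta_k)\ge s$.

\subsection{Non-existent derivative}

Since $\rho_{x|n}\to0$ almost everywhere, the intervals $J_v$ with $v\in\N^n$ and $\rho_v\le1/(2D^4)$ have total length tending to $1$. Their individual lengths tend to $0$ uniformly, so for large $n$ there is a finite set $W^-$ of these words with $\sum_{v\in W^-}\ell_v^s>2$. By \eqref{eq:distortion} we have $\rho_{uv}\le D^4\rho_u\rho_v$. Hence appending a block from $W^-$ to any word multiplies $\rho$ by at most $1/2$, whereas appending a block from $W^+$ multiplies it by at least $2$.

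Both sets are finite. We can therefore fix a sequence of signs $\varepsilon_q\in\{+,-\}$, made of sufficiently long alternating runs, such that every choice of blocks $w_q\in W^{\varepsilon_q}$ satisfies
\[
\liminf_{q\to\infty}\rho_{w_1\cdots w_q}=0\qquad\text{and}\qquad\limsup_{q\to\infty}\rho_{w_1\cdots w_q}=\infty.
\]
By \eqref{eq:derivative}, all points coded by such blocks lie in $\mathcal D_\sim(\theta_k)$. The proof of Lemma \ref{lem:moran} applies to this set of points: thin out $W^+$ and $W^-$ as there, let $d$ be the smaller of the two gaps, and draw the $q$-th block from $W^{\varepsilon_q}$. It gives $\Hd\mathcal D_\sim(\theta_k)\ge s$, which completes the proof of Proposition \ref{prop:refine}.\qed

\end{document}
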